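\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\Nbd}{\operatorname{Nbd}}
\newcommand{\Int}{\operatorname{Int}}

\title{Reducing curves and Goeritz groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cho, Koda and Seo that the connected sum
of a Heegaard splitting of Hempel distance at least $4$ with the genus-$1$
splitting of $S^2 \times S^1$ has finitely generated Goeritz group.
We first show, by counting arcs, that the sum has only one non-separating
reducing curve.
We then cut along this curve and obtain an exact sequence, which shows that the
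group is even finitely presented.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(V, W; \Sigma)$ be a {\it Heegaard splitting} of a closed orientable
$3$-manifold $M$, so that the surface $\Sigma$ divides $M$ into the handlebodies
$V$ and $W$.
A {\it meridian} of $V$ or $W$ is an essential simple closed curve in $\Sigma$
bounding a disk in that handlebody, and a {\it reducing curve} is a meridian of both.
When $\Sigma$ has genus at least $2$, the {\it Hempel distance} \cite{Hem01} is the
least distance in the curve complex of $\Sigma$ from a meridian of $V$ to a
meridian of $W$.
In genus $1$ we follow \cite{CKS} and take the distance to be $0$ for
$S^2 \times S^1$ and $\infty$ for the other manifolds.

The {\it Goeritz group} $\G(V, W; \Sigma)$ consists of the orientation-preserving
homeomorphisms of the triple $(M, V, W)$, taken up to isotopy through such maps.
Namazi \cite{Nam07} proved that it is finite when the distance is large, and
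Johnson \cite{Joh10} that distance at least $4$ suffices.
For splittings of distance $0$, even finite generation is often hard to decide.
Cho and Koda \cite{CK14, CK15} found finite presentations for the genus-$2$
splittings of $S^2 \times S^1$ and of non-prime manifolds.
In arbitrary genus, Cho, Koda and Seo \cite[Corollary 3.4]{CKS} proved finite
generation for the connected sum of a splitting of distance at least $4$ with the
genus-$1$ splitting of $S^2 \times S^1$.
Our purpose is to give a simpler proof of their theorem.
We keep their outline, which is to establish that the non-separating reducing
curve is unique and then to apply the Birman exact sequence and Johnson's theorem,
but we use no result of \cite{CKS}.

In Section \ref{sec:curves}, we prove the uniqueness when the first summand has
distance at least $2$ (Proposition \ref{prop:unique}).
This is \cite[Proposition 2.6 (1)]{CKS}.
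The proof there moves Haken spheres by means of an arc complex, analyzes the curves
disjoint from the given reducing curve case by case, and then studies words in
$\pi_1(W)$ using the Loop Theorem.
We instead take one outermost disk in each handlebody and use the fact that a
curve returns equally often to the two sides of another.
Both devices are familiar from the study of waves in Heegaard diagrams.
Arc complexes and sphere complexes, which are studied in \cite{CKS} for their own
sake as well, do not appear here.

In Section \ref{sec:groups}, we show that the Goeritz group of the sum maps onto
that of the first summand, with a finitely presented kernel depending only on the
genus (Theorem \ref{thm:sequence}).
The theorem of Cho, Koda and Seo follows, with finite presentation in place of
finite generation (Corollary \ref{cor:main}).
In \cite{CKS} one finds generators for the stabilizer of a separating reducing
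curve and then adds elements that move this curve around its orbit; see
Chen-Zou \cite{CZ25} for such stabilizers in general connected sums.
We cut along the non-separating curve, whose stabilizer is the whole group.
This is the usual way to treat stabilizers of meridians in handlebody groups;
compare \cite[Section 3]{Hen19}.

\vspace{1em}
We work in the piecewise linear category, and a {\it curve} is always simple and closed.
The symbols $\Nbd(X; Y)$ and $\MCG_+$ stand for a regular neighborhood of $X$ in
$Y$ and for the orientation-preserving mapping class group.

\section{Reducing curves}
\label{sec:curves}

For the rest of the paper, $(V, W; \Sigma)$ is the connected sum of a splitting
$(V_1, W_1; \Sigma_1)$ of genus $g - 1 \geqslant 1$ and the genus-$1$ splitting
$(V_2, W_2; \Sigma_2)$ of $S^2 \times S^1$.
Thus $V = V_1 \natural V_2$ and $W = W_1 \natural W_2$, and $\Sigma$ is obtained
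from $\Sigma_1$ by replacing a disk $D$ with a one-holed torus.
This one-holed torus contains a common meridian $c$ of $V_2$ and $W_2$.
It is a non-separating reducing curve, bounding disks $E_0 \subset V$ and
$E_0' \subset W$.

Cutting along $c$ turns the one-holed torus into a pair of pants.
We may therefore identify $\Sigma$ cut along $c$ with
\[
F = \Sigma_1 \setminus \Int (D_+ \cup D_-),
\]
where $D_+$ and $D_-$ are disjoint disks in $\Int D$.
Since $E_0$ cuts the summand $V_2$ into a ball, this extends to an identification
of $V$ cut along $E_0$ with $V_1$, under which $D_+$ and $D_-$ are the two copies
of $E_0$.
In the same way, $W$ cut along $E_0'$ is $W_1$, and the same disks $D_+$ and $D_-$
are the two copies of $E_0'$.

Let $d$ be a curve in $\Sigma$ that meets $c$ transversely and minimally, in
$n > 0$ points.
It is cut into $n$ disjoint arcs in $F$.
None of them cuts off a disk from $F$, for an isotopy across such a disk would
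decrease $n$.
We say that one of these arcs $a$ {\it returns to} $D_\pm$ if both of its endpoints
lie on $\partial D_\pm$.
Joining the endpoints by a chord of that disk then gives a curve $\bar{a}$ in
$\Sigma_1$.
We choose the chords so that any two are disjoint or cross once.

\begin{lemma}
\label{lem:arcs}
Equally many arcs of $d$ return to $D_+$ and to $D_-$.
For every returning arc $a$, the curve $\bar{a}$ is essential in $\Sigma_1$.
\end{lemma}

\begin{proof}
Each of $\partial D_+$ and $\partial D_-$ contains $n$ endpoints.
So if $k$ arcs join the two circles, then $(n-k)/2$ arcs return to each disk.

Suppose that $a$ returns to $D_+$, say, and that $\bar{a}$ is inessential.
Then $a$ cuts off a disk $\Delta$ from $\Sigma_1 \setminus \Int D_+$.
As $\Delta$ cannot lie in $F$, it contains $D_-$.
By the first assertion, some arc $a'$ returns to $D_-$.
Being disjoint from $a$, it lies in the annulus $\Delta \setminus \Int D_-$, with
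both endpoints on the boundary circle $\partial D_-$.
Hence $a'$ cuts off a disk from this annulus, and so from $F$, a contradiction.
\end{proof}

\begin{proposition}
\label{prop:unique}
If $(V_1, W_1; \Sigma_1)$ has Hempel distance at least $2$, then every
non-separating reducing curve of $(V, W; \Sigma)$ is isotopic to $c$.
\end{proposition}

\begin{proof}
In every genus, the hypothesis says that each meridian of $V_1$ meets each meridian
of $W_1$.
In particular $(V_1, W_1; \Sigma_1)$ has no reducing curve.

Let $d$ be a non-separating reducing curve meeting $c$ transversely and minimally.
Choose disks $E \subset V$ and $E' \subset W$ bounded by $d$ and transverse to
$E_0$ and $E_0'$.
By the innermost disk argument, we may assume that $E \cap E_0$ and
$E' \cap E_0'$ contain no circles.

Suppose that $d \cap c \neq \emptyset$.
An arc of $E \cap E_0$ that is outermost in $E$ cuts off a subdisk of $E$.
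This subdisk is properly embedded in $V_1$, and its boundary consists of a
returning arc $a$ of $d$ and an arc in $D_+$ or $D_-$.
By Lemma \ref{lem:arcs}, $\bar{a}$ is a meridian of $V_1$.
Likewise $E'$ gives a returning arc $b$ of $d$ such that $\bar{b}$ is a meridian of
$W_1$.
By the hypothesis, $\bar{a}$ and $\bar{b}$ are distinct and intersect.
Distinct arcs of $d$ are disjoint, so $a$ and $b$ return to the same disk, say
$D_+$, and $\bar{a}$ crosses $\bar{b}$ exactly once, inside $D_+$.

Thus $T = \Nbd(\bar{a} \cup \bar{b}; \Sigma_1)$ is a one-holed torus.
Its boundary bounds a disk in $V_1$, formed by banding together along $\bar{b}$
two parallel copies of a disk bounded by $\bar{a}$.
By symmetry it also bounds a disk in $W_1$.
By Lemma \ref{lem:arcs} again, some arc $e$ of $d$ returns to $D_-$, and $\bar{e}$
is an essential curve disjoint from $\bar{a} \cup \bar{b}$.
So neither side of $\partial T$ in $\Sigma_1$ is a disk, and $\partial T$ is a
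reducing curve of $(V_1, W_1; \Sigma_1)$, a contradiction.

Therefore $d \cap c = \emptyset$.
Then $E$ lies in $V_1$ and $E'$ lies in $W_1$, so $d$ must bound a disk in
$\Sigma_1$.
Since $d$ does not separate $\Sigma$, this disk contains exactly one of $D_+$ and
$D_-$.
Hence $d$ is parallel to $c$.
\end{proof}

\section{Goeritz groups}
\label{sec:groups}

A homeomorphism of a handlebody is determined up to isotopy by its restriction to
the boundary.
As usual, we therefore regard $\G = \G(V, W; \Sigma)$ as the group of elements of
$\MCG_+(\Sigma)$ that extend over both $V$ and $W$, and similarly for
$\G_1 = \G(V_1, W_1; \Sigma_1)$.

Let $\Gamma$ be the stabilizer in $\MCG_+(\Sigma)$ of the isotopy class of the
unoriented curve $c$, and let $p_\pm$ be the center of $D_\pm$.
An element of $\Gamma$ has a representative preserving $c$.
This induces a homeomorphism of $F$, which we extend over $D_+ \cup D_-$ by coning.
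Let $\rho$ be the resulting composition
\[
\Gamma \xrightarrow{\ \mathrm{cut}\ } \MCG_+(\Sigma_1, \{p_+, p_-\})
\xrightarrow{\ \mathrm{forget}\ } \MCG_+(\Sigma_1),
\]
where elements of the middle group may exchange $p_+$ and $p_-$.
We need two standard facts about surfaces.

\begin{enumerate}
\item
The map ``cut'' is a well-defined homomorphism whose kernel is generated by the
Dehn twist $\epsilon$ about $c$ \cite[Proposition 3.20]{FM12}.
It is onto, because each element of its target has a representative that preserves
$F$ and respects the gluing of $\partial D_+$ to $\partial D_-$.
\item
Let $S$ be a closed or once-punctured orientable surface of positive genus, and let
$p \in S$.
The Birman sequence
\[
\pi_1(S, p) \xrightarrow{\ \mathrm{push}\ } \MCG_+(S, p) \longrightarrow \MCG_+(S)
\longrightarrow 1
\]
is exact.
The map ``push'' is trivial if $S$ is the closed torus, and injective otherwise.
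See \cite{Bir74} or \cite[Theorem 4.6 and Section 2.2]{FM12}.
\end{enumerate}

In particular $\rho$ is onto.
We write $K$ for its kernel, which depends only on $g$.

\begin{lemma}
\label{lem:extend}
An element $\varphi$ of $\Gamma$ extends over $V$ if and only if $\rho(\varphi)$
extends over $V_1$.
The same holds for $W$ and $W_1$.
\end{lemma}

\begin{proof}
Take a representative $f$ of $\varphi$ with $f(c) = c$.
Extending $f$ over $E_0$ and then cutting, we obtain a homeomorphism $f_1$ of
$\Sigma_1$ that represents $\rho(\varphi)$ and respects the gluing of $D_+$ to $D_-$.
Any extension of $f_1$ over $V_1$ therefore descends to an extension of $f$ over $V$.

Conversely, let $h$ be an extension of $f$ over $V$.
The disks $h(E_0)$ and $E_0$ have the same boundary and $V$ is irreducible, so after
an isotopy fixed on $\Sigma$ we have $h(E_0) = E_0$.
Then $h$ induces a homeomorphism of $V_1$.
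Its restriction to $\Sigma_1$ agrees with $f_1$ outside two disks, and so represents
$\rho(\varphi)$.
The argument for $W$ is identical.
\end{proof}

Let $\sigma \in \MCG_+(\Sigma_1, \{p_+, p_-\})$ be the half twist in $D$ exchanging
$p_+$ and $p_-$, and fix a basis $l_1, m_1, \ldots, l_{g-1}, m_{g-1}$ of the free
group $\pi_1(\Sigma_1 \setminus \{p_-\}, p_+)$.
By (1), we can choose elements $\beta$, $\lambda_j^*$ and $\mu_j^*$ of $\Gamma$ that
are sent by ``cut'' to $\sigma$ and to the pushes of $p_+$ along $l_j$ and $m_j$,
respectively.

\begin{lemma}
\label{lem:kernel}
The group $K$ is finitely presented, and it is generated by the $2g$ elements
$\epsilon$, $\beta$, $\lambda_j^*$ and $\mu_j^*$ $(1 \leqslant j \leqslant g-1)$.
\end{lemma}

\begin{proof}
Let $N$ be the kernel of ``forget'', so that $K / \langle \epsilon \rangle \cong N$
by (1).
Since $\sigma \in N$, the subgroup $N_0$ of $N$ fixing each of $p_+$ and $p_-$ has
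index $2$.
Forgetting only $p_+$ gives a homomorphism
$q \colon N_0 \to \MCG_+(\Sigma_1, p_-)$.
By (2) for $S = \Sigma_1 \setminus \{p_-\}$, the kernel of $q$ is the group $\Pi$ of
pushes of $p_+$, which is free of rank $2g-2$.
By (2) for $S = \Sigma_1$, the image of $q$ lies in the group $Q$ of pushes of $p_-$
along loops in $\Sigma_1$, and $Q$ is trivial or isomorphic to $\pi_1(\Sigma_1)$.

The subgroup $\sigma \Pi \sigma^{-1}$ of $N_0$ consists of the pushes of $p_-$ along
loops missing $p_+$.
Every loop at $p_-$ can be moved off $p_+$, so $q(\sigma \Pi \sigma^{-1}) = Q$.
Hence $N$ is generated by $\sigma$ and $\Pi$, which gives the generators of $K$.
Moreover, $K$ is built by successive extensions from the finitely presented groups
$\langle \epsilon \rangle$, $\Pi$, $Q$ and $\Z / 2\Z$, so it is finitely presented.
\end{proof}

\begin{theorem}
\label{thm:sequence}
Suppose that every non-separating reducing curve of $(V, W; \Sigma)$ is isotopic to
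$c$.
Then there is an exact sequence
\[
1 \longrightarrow K \longrightarrow \G \xrightarrow{\ \rho\ } \G_1 \longrightarrow 1.
\]
The group $\G$ is generated by $\epsilon$, $\beta$, $\lambda_j^*$ and $\mu_j^*$
$(1 \leqslant j \leqslant g-1)$ together with arbitrary lifts of a set of generators
of $\G_1$.
It is finitely generated, or finitely presented, exactly when $\G_1$ is.
\end{theorem}

\begin{proof}
The group $\G$ permutes the isotopy classes of non-separating reducing curves, so
$\G \subset \Gamma$.
Lemma \ref{lem:extend} now says that $\G = \rho^{-1}(\G_1)$.
As $\rho$ is onto, the sequence is exact.
The rest follows from Lemma \ref{lem:kernel}, since both finiteness properties pass
to extensions and to quotients by finitely generated normal subgroups.
\end{proof}

This also recovers \cite[Theorem 3.3]{CKS}, from which the names of the generators
are taken.
The further $2g-2$ generators listed there, which push the whole $S^2 \times S^1$
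summand around $\Sigma_1$, are not needed.

It remains to deal with $\G_1$.
For this we quote the same result as \cite{CKS} does.
Some information of this kind is unavoidable, because $\G_1$ is a quotient of $\G$.

\begin{theorem}[Johnson \cite{Joh10}]
\label{thm:Johnson}
A Heegaard splitting of a closed orientable $3$-manifold with genus at least $2$ and
Hempel distance at least $4$ has finite Goeritz group.
\end{theorem}

\begin{corollary}
\label{cor:main}
Let $g \geqslant 2$, and let $(V, W; \Sigma)$ be the connected sum of a
genus-$(g-1)$ Heegaard splitting of Hempel distance at least $4$ with the genus-$1$
splitting of $S^2 \times S^1$.
Then $\G(V, W; \Sigma)$ contains $K$ as a subgroup of finite index.
In particular it is finitely generated, and indeed finitely presented.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:unique} and Theorem \ref{thm:sequence}, we need only see
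that $\G_1$ is finite.
For $g \geqslant 3$ this is Theorem \ref{thm:Johnson}.
For $g = 2$, the meridians of $V_1$ and $W_1$ give two linearly independent classes
in $H_1(\Sigma_1; \Z)$.
An element of $\G_1 \subset \MCG_+(\Sigma_1) = \mathrm{SL}_2(\Z)$ preserves each of
them up to sign, and the two signs agree because the determinant is $1$.
Hence $\G_1 \subset \{\pm I\}$.
\end{proof}

A preprint of Zou \cite{Zou23} states that Theorem \ref{thm:Johnson} holds for
distance at least $3$.
Granting this, the same proof gives Corollary \ref{cor:main} with $3$ in place of $4$.

\end{document}
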